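\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,fullpage,tikz,hyperref}

\newtheorem{defn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\leq{\leqslant}
\def\geq{\geqslant}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Spin Macdonald functions: a Cauchy identity and an obstruction}
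\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct symmetric functions which depend on $(q,t)$ and on four infinite sequences of parameters. They specialise to Macdonald polynomials, to interpolation Macdonald polynomials, to the fully inhomogeneous spin Hall--Littlewood functions at $q=0$, and to the fully inhomogeneous spin $q$-Whittaker polynomials at $t=0$. We give an explicit dual family and prove a Cauchy identity with Macdonald's kernel. We also prove that the interlacing branching rule of the two spin families cannot be retained by any deformation of Macdonald polynomials by terms of lower degree.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

The Macdonald polynomials $P_\lambda(x;q,t)$ \cite{Mac} become Hall--Littlewood polynomials at $q=0$ and $q$-Whittaker polynomials at $t=0$. Each of these two cases has a spin deformation. The spin Hall--Littlewood functions \cite{Bor,BP} carry two parameters for each column of $\lambda$, and the spin $q$-Whittaker polynomials \cite{BW,BK} carry two for each row. Both families have an interlacing branching rule and a Cauchy identity. For generic $(q,t)$ there are instead the interpolation Macdonald polynomials \cite{Knop,Sahi,Ok1}, whose Cauchy identity was found by Olshanski \cite{Ol1}.

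Garbali, de Gier and Wheeler \cite{GGW} constructed a matrix product $P_\lambda(x;q,t;u,v)$ which gives Macdonald polynomials at $u=v=0$, and spin Hall--Littlewood functions with equal column parameters at $q=0$. They anticipated Cauchy, branching and Pieri identities for it, and left these open. Borodin and Wheeler \cite[Section 1.1]{BW} also raised the problem of finding a unifying family and developing its properties. The subsequent work known to us stays on the lines $q=0$ and $t=0$ \cite{BK,Kor,Muc,Pet,GWZ}. In particular, Mucciconi \cite[Section 1.1]{Muc} points out that the spin $q$-Whittaker theory has no known $t$-deformation.

In this paper we define functions $\cP_\lambda(x_1,\dots,x_n;q,t;\bu,\bv;\ba,\bb)$, with parameters $(u_j,v_j)$ attached to column $j$ and $(a_i,b_i)$ attached to row $i$. Up to explicit factors, they have the following specialisations:
\begin{center}
\begin{tikzpicture}[blk/.style={rectangle,draw,rounded corners,align=center,minimum height=3em,text width=12em}]
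\node[blk] (P) at (0,0) {$\cP_\lambda(x;q,t;\bu,\bv;\ba,\bb)$};
\node[blk] (H) at (-5.4,-2.3) {inhomogeneous\\ spin Hall--Littlewood};
\node[blk] (I) at (0,-2.3) {interpolation Macdonald\\ (Macdonald at $v=0$)};
\node[blk] (W) at (5.4,-2.3) {inhomogeneous\\ spin $q$-Whittaker};
\draw[->] (P) -- node[above left] {\small $q=0,\ \ba=\bb=0$} (H);
\draw[->] (P) -- node[fill=white,align=center,inner sep=1pt]
{\small $\bu=\ba=\bb=0$\\[-2pt] \small $v_j=q^{j-1}v$} (I);
\draw[->] (P) -- node[above right] {\small $t=0,\ \bu=\bv=0$} (W);
\end{tikzpicture}
\end{center}
Our results are as follows. {\bf 1.} All of these specialisations hold (Theorems \ref{thm:mac}, \ref{thm:hl} and \ref{thm:qw}). They include the two that were obtained in \cite{GGW}. {\bf 2.} With all parameters free, there is an explicit dual family $\cQ_\lambda$ such that
\[
\sum_{\lambda}\cP_\lambda(x_1,\dots,x_n)\,\cQ_\lambda(y_1,\dots,y_n)
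=\prod_{i,j=1}^n\frac{(tx_iy_j;q)_\infty}{(x_iy_j;q)_\infty}
\]
(Theorem \ref{thm:cauchy}). {\bf 3.} One would most like such a family to have, in addition, a branching rule over interlacing partitions. We show that this is impossible for any family whose top-degree part is $P_\lambda$, already when one of the two spin parameters is switched off (Theorem \ref{thm:nogo}). In particular the polynomials of \cite{GGW} have no such rule.

The construction starts from Okounkov's observation \cite{Ok1} that Macdonald polynomials and their interpolation versions can be built by alternating a $q$-integral, which adds a variable, with a multiplication, which adds a column. We deform each step separately, in such a way that it can still be undone explicitly. For $q\neq0$ the result differs from the matrix product of \cite{GGW}. It is a polynomial when $\bu=\bb=0$, but in general only a power series in $\bu$ and $\bb$.

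\subsection{Layout of the paper}

Section \ref{se:ops} introduces the operators that we need, and Section \ref{se:def} defines $\cP_\lambda$. The Cauchy identity is proved in Section \ref{se:cauchy}, and the specialisations in Sections \ref{se:mac}--\ref{se:qw}. Section \ref{se:nogo} contains the obstruction, whose proof does not use our construction. Section \ref{se:proof} supplies a proof postponed from Section \ref{se:ops}.

\subsection{Notation and conventions}

We follow \cite[Chapter VI]{Mac} for partitions and for the functions $P_\lambda$, $Q_\lambda$, $P_{\lambda/\mu}$. We write $\mu\prec\lambda$ if $\lambda/\mu$ is a horizontal strip, so that $P_{\lambda/\mu}(z)=\psi_{\lambda/\mu}z^{|\lambda|-|\mu|}$ for a single variable $z$. Set
\[
c_\lambda=\prod_{(i,j)\in\lambda}(1-q^{\lambda_i-j}t^{\lambda_j'-i+1}),
\qquad
(t^N)_\lambda=\prod_{(i,j)\in\lambda}(1-q^{j-1}t^{N-i+1}).
\]
Let $\Lambda_N$ be the ring of symmetric polynomials in $N$ variables over $\mathbb{Q}(q,t)$, and let $\cL_N=\Lambda_N[[\bu,\bv,\ba,\bb]]$. Linear maps and bilinear forms are extended coefficientwise from $\Lambda_N$ to $\cL_N$.

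An \emph{alphabet} $Z$ is specified by its power sums $p_k(Z)$, and alphabets are added and subtracted through their power sums. For a scalar $c$, the alphabet $c$ has $p_k=c^k$ and the alphabet $[c]$ has $p_k=c^k/(1-t^k)$. The Cauchy kernel is
\[
\Pi(x;Z)=\exp\Big(\sum_{k\geq1}\frac{1-t^k}{1-q^k}\frac{p_k(x)p_k(Z)}{k}\Big)=\sum_\lambda P_\lambda(x)Q_\lambda(Z),
\]
and we will use the cases
\[
\Pi(x;c)=\prod_i\frac{(tcx_i;q)_\infty}{(cx_i;q)_\infty},\qquad
\Pi(x;[c])=\prod_i\frac1{(cx_i;q)_\infty},\qquad
\Pi(x;[c]-[qc])=\prod_i\frac1{1-cx_i}.
\]

\section{Operators on symmetric polynomials}
\label{se:ops}

\subsection{A bilinear form}

For $\ell(\lambda)\leq N$ define elements of $\Lambda_N$ by
\begin{equation}
\label{hat}
\widehat P_\lambda=\frac{c_\lambda}{(t^N)_\lambda}P_\lambda
=\frac{t^{\sum_i(i-1)\lambda_i}\,P_\lambda}{P_\lambda(1,t,\dots,t^{N-1})},
\qquad
\check Q_\lambda=\frac{Q_\lambda}{c_\lambda},
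\end{equation}
where the second equality is Macdonald's evaluation formula. These are dual bases for the symmetric bilinear form
$\langle P_\lambda,Q_\mu\rangle_N=(t^N)_\lambda\,\delta_{\lambda\mu}$.

Let $\sM(Z)$ be multiplication by $\Pi(x;Z)$, and let $\sS(Z)$ be its adjoint. The Pieri identity $\sM(Z)Q_\mu=\sum_\lambda P_{\lambda/\mu}(Z)Q_\lambda$ gives
\begin{equation}
\label{S}
\sS(Z)\widehat P_\lambda=\sum_{\mu\subseteq\lambda}\frac{c_\lambda}{c_\mu}P_{\lambda/\mu}(Z)\,\widehat P_\mu .
\end{equation}
Clearly $\sM(Z)^{-1}=\sM(-Z)$ and $\sS(Z)^{-1}=\sS(-Z)$. Since the form is symmetric,
\begin{equation}
\label{adj}
\langle\sS(Z)f,\sM(Z)^{-1}g\rangle_N=\langle\sM(Z)f,\sS(Z)^{-1}g\rangle_N=\langle f,g\rangle_N .
\end{equation}

\subsection{Adding a variable or a column}

Define $\sI,\sI^\vee:\Lambda_{N-1}\to\Lambda_N$ and $\sE,\sE^\vee:\Lambda_N\to\Lambda_N$ by
\[
\sI\widehat P_\lambda=\widehat P_\lambda,\qquad
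\sE\widehat P_\lambda=\widehat P_{\lambda+1^N},\qquad
\sI^\vee\check Q_\lambda=\check Q_\lambda,\qquad
\sE^\vee\check Q_\lambda=\check Q_{\lambda+1^N}.
\]
The value of $N$ will always be clear from the context. By \eqref{hat}, $\sE$ is multiplication by $x_1\cdots x_N$. Duality of the bases gives
\begin{equation}
\label{basic}
\langle\sE f,\sE^\vee g\rangle_N=\langle f,g\rangle_N,\quad
\langle\sI f,\sI^\vee g\rangle_N=\langle f,g\rangle_{N-1},\quad
\langle\sE f,\sI^\vee g\rangle_N=\langle\sI f,\sE^\vee g\rangle_N=0.
\end{equation}
The coefficients in \eqref{S} do not involve $N$, so
\begin{equation}
\label{SI}
\sS(Z)\,\sI=\sI\,\sS(Z).
\end{equation}

\begin{remark}
By \cite[Theorem I]{Ok1}, $\sI f(x)$ is the $q$-integral of $f(y)$ over the $y$ which interlace $x$, against the weight $\prod_{i<j}(y_i-y_j)\prod_{i,k}(qy_i/x_k;q)_\infty/(ty_i/x_k;q)_\infty$ normalised to total mass $1$. Our proofs do not use this description.
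\end{remark}

\subsection{Interpolation polynomials}

For $\ell(\mu)\leq N$ put $\bar\mu=(q^{\mu_1}t^{N-1},q^{\mu_2}t^{N-2},\dots,q^{\mu_N})$. We recall two results of Knop and Sahi \cite{Knop,Sahi}. First, a symmetric polynomial of degree less than $d$ which vanishes at $v\bar\mu$ for all $|\mu|<d$ is zero. Second, there is a symmetric polynomial $P^*_\lambda(x;v)$, the interpolation Macdonald polynomial, which has top homogeneous component $P_\lambda$ and vanishes at $v\bar\mu$ for $|\mu|\leq|\lambda|$, $\mu\neq\lambda$. Write
\[
\sN(v)=\sS([v])^{-1}.
\]

\begin{prop}
\label{prop:key}
We have $\sN(v)P_\lambda=P^*_\lambda(x;v)$ and, as operators on $\Lambda_N[v]$,
\begin{equation}
\label{key}
\prod_{i=1}^N(x_i-v)=\sN(v)\,\sE\,\sN(qv)^{-1}.
\end{equation}
\end{prop}

This is a form of the binomial formula of Okounkov and Lassalle \cite{Ok2,Las}. A direct proof in our normalisation is given in Section \ref{se:proof}.

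\section{A family with row and column parameters}
\label{se:def}

\subsection{Operator expression for $\cP_\lambda$}

Introduce the following operators on $\cL_N$, the first of which acts by multiplication:
\[
\sH_j=\prod_{i=1}^N\frac{x_i-v_j}{1-u_jx_i},
\qquad
\sR_N=\sM(b_N)\,\sS(a_N)^{-1}.
\]

\begin{defn}
\label{def:P}
{\rm
Let $\ell(\lambda)\leq n$. For $1\leq N\leq n$ put
$\sW_N=\sR_N\,\sH_{\lambda_{N+1}+1}\cdots\sH_{\lambda_N}\,\sI:\cL_{N-1}\to\cL_N$, and define
\begin{equation}
\label{P}
f_\lambda=\sW_n\cdots\sW_2\sW_1\cdot1,
\qquad
\cP_\lambda(x_1,\dots,x_n;q,t;\bu,\bv;\ba,\bb)=\frac{(t^n)_\lambda}{c_\lambda}\,f_\lambda .
\end{equation}
}
\end{defn}

The word \eqref{P} follows the boundary of the diagram of $\lambda$. The operators $\sH_1,\dots,\sH_{\lambda_1}$ occur in this order from left to right, and $\sH_j$ acts on $\lambda_j'$ variables. All denominators in the coefficients are products of factors $1-q^it^j$ with $i,j\geq0$ and $i+j>0$, so we are free to set $q=0$ or $t=0$. If $\bu=\bb=0$, then $\cP_\lambda$ is a polynomial with top homogeneous component $P_\lambda$.

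\subsection{An example}

Take $n=2$, $\lambda=(2,1)$ and $\ba=\bb=0$, so that $f_\lambda=\sH_1\sI\,\sH_2\sI\cdot1$. Since $\sI x^m=P_{(m)}(x_1,x_2)\,(t;q)_m/(t^2;q)_m$, we find
\[
\cP_{(2,1)}=(1+t)\prod_{i=1}^2\frac{x_i-v_1}{1-u_1x_i}
\left(-v_2+(1-u_2v_2)\sum_{m\geq1}u_2^{m-1}\frac{(t;q)_m}{(t^2;q)_m}P_{(m)}(x_1,x_2)\right).
\]
At $\bu=0$, $v_1=0$, $v_2=v$ this is $x_1x_2(x_1+x_2-(1+t)v)$. The corresponding polynomial in \cite{GGW} has $v(1-q)/(1-qt^2)$ in place of $v$, so the two families are different.

\section{The Cauchy identity}
\label{se:cauchy}

\subsection{Operator expression for $\cQ_\lambda$}

By \eqref{key} and \eqref{SI}, for every $j$ we have
\begin{equation}
\label{factor}
\sH_j=\sS([v_j])^{-1}\,\sE\,\sS([qv_j])\,\sM([u_j]-[qu_j]),
\qquad
\sI=\sS([v_j])^{-1}\,\sI\,\sS([v_j]).
\end{equation}
The point is that both expressions begin with the same factor. Accordingly we define
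\begin{gather*}
\sH_j^\vee=\sM([v_j])\,\sE^\vee\,\sM([qv_j])^{-1}\,\sS([u_j]-[qu_j])^{-1},
\\
\sI_j^\vee=\sM([v_j])\,\sI^\vee\,\sM([v_j])^{-1},
\qquad
\sR_N^\vee=\sS(b_N)^{-1}\,\sM(a_N).
\end{gather*}

\begin{defn}
{\rm
Put $\sW_N^\vee=\sR_N^\vee\,\sH^\vee_{\lambda_{N+1}+1}\cdots\sH^\vee_{\lambda_N}\,\sI^\vee_{\lambda_N+1}$, and let $\sD Q_\mu=(t^n)_\mu Q_\mu$. We define
\[
g_\lambda=\sW_n^\vee\cdots\sW_2^\vee\sW_1^\vee\cdot1,
\qquad
\cQ_\lambda=\frac{c_\lambda}{(t^n)_\lambda}\,\sD g_\lambda .
\]
}
\end{defn}

\begin{thm}
\label{thm:cauchy}
We have $\langle f_\lambda,g_\mu\rangle_n=\delta_{\lambda\mu}$ and, as formal power series in $x$, $y$ and the parameters,
\begin{equation}
\label{cauchy}
\sum_{\ell(\lambda)\leq n}\cP_\lambda(x_1,\dots,x_n)\,\cQ_\lambda(y_1,\dots,y_n)
=\prod_{i,j=1}^n\frac{(tx_iy_j;q)_\infty}{(x_iy_j;q)_\infty}.
\end{equation}
\end{thm}

\begin{proof}
Combining \eqref{factor} with \eqref{adj} and \eqref{basic}, we obtain
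\begin{gather}
\label{peel}
\langle\sR_Nf,\sR_N^\vee g\rangle_N=\langle\sH_jf,\sH_j^\vee g\rangle_N=\langle f,g\rangle_N,
\qquad
\langle\sI f,\sI_j^\vee g\rangle_N=\langle f,g\rangle_{N-1},
\\
\label{kill}
\langle\sH_jf,\sI_j^\vee g\rangle_N=\langle\sI f,\sH_j^\vee g\rangle_N=0 .
\end{gather}
Use \eqref{peel} to remove matching operators from the left of the words $f_\lambda$ and $g_\mu$. If $\lambda=\mu$, this ends with $\langle1,1\rangle_0=1$. Otherwise let $N$ be maximal with $\lambda_N\neq\mu_N$, and let $j=\min(\lambda_N,\mu_N)+1$. The words match until we reach the pair $(\sH_j,\sI_j^\vee)$ if $\lambda_N>\mu_N$, or the pair $(\sI,\sH_j^\vee)$ if $\lambda_N<\mu_N$. In both cases \eqref{kill} gives zero.

Now write $f_\lambda=\sum_\nu U_{\lambda\nu}\widehat P_\nu$ and $g_\lambda=\sum_\nu V_{\lambda\nu}\check Q_\nu$, so that $UV^{\rm T}=1$. The coefficient of a fixed monomial in the parameters, in $U$ or in $V$, is a matrix supported on a single value of $|\lambda|-|\nu|$. It therefore has finitely many non-zero entries in each row and column. Power series with such coefficients form an algebra, and $U$ is invertible in this algebra because its constant term is the identity. Hence $V^{\rm T}U=1$, that is,
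\[
\sum_\lambda f_\lambda(x)g_\lambda(y)=\sum_\nu\widehat P_\nu(x)\check Q_\nu(y)=\sum_\nu\frac{P_\nu(x)Q_\nu(y)}{(t^n)_\nu}.
\]
Applying $\sD$ in the variables $y$ and using Macdonald's Cauchy identity yields \eqref{cauchy}.
\end{proof}

\subsection{Infinitely many variables}
\label{se:stable}

Suppose that $a_N=b_N=0$ for $N>n_0$, and take $n\geq\max(n_0,\ell(\lambda))$. Passing from $n$ to $n+1$ replaces $f_\lambda$ by $\sI f_\lambda$ and $g_\lambda$ by $\sI_1^\vee g_\lambda$. Let $\iota$ be the linear map which sends $\widehat P_\mu\in\Lambda_n$ to the symmetric function $c_\mu P_\mu$. We have $\iota\,\sI=\iota$, and setting the last variable to zero is a left inverse of $\sI_1^\vee$. Thus
\[
\cP^\infty_\lambda=c_\lambda^{-1}\iota f_\lambda,
\qquad
\cQ^\infty_\lambda=c_\lambda\varprojlim g_\lambda
\]
are power series with symmetric function coefficients, independent of $n$. Macdonald's scalar product satisfies $\langle\iota f,g\rangle_{q,t}=\langle f,g(x_1,\dots,x_n)\rangle_n$. So these two families are biorthogonal, and the argument above gives $\sum_\lambda\cP^\infty_\lambda(x)\cQ^\infty_\lambda(y)=\Pi(x;y)$.

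Define skew functions by the branching rule $\cP^\infty_\lambda(x+Z)=\sum_\mu\cP^\infty_{\lambda/\mu}(Z)\cP^\infty_\mu(x)$, and likewise for $\cQ^\infty$.

\begin{cor}
The following Pieri and skew Cauchy identities hold:
\begin{gather*}
\Pi(x;Y)\,\cP^\infty_\mu(x)=\sum_\lambda\cQ^\infty_{\lambda/\mu}(Y)\,\cP^\infty_\lambda(x),
\\
\sum_\lambda\cQ^\infty_{\lambda/\mu}(Y)\,\cP^\infty_{\lambda/\nu}(Z)
=\Pi(Z;Y)\sum_\kappa\cP^\infty_{\mu/\kappa}(Z)\,\cQ^\infty_{\nu/\kappa}(Y).
\end{gather*}
\end{cor}

\begin{proof}
Multiplication by $\Pi(x;Y)$ is adjoint to $g(x)\mapsto g(x+Y)$ under $\langle\,,\rangle_{q,t}$, which gives the first identity. For the second, replace $x$ by $x+Z$ in the first and compare coefficients of $\cP^\infty_\nu(x)$.
\end{proof}

\section{Specialisation to Macdonald and interpolation Macdonald polynomials}
\label{se:mac}

\begin{thm}
\label{thm:mac}
If $\bu=\ba=\bb=0$ and $v_j=q^{j-1}v$ for all $j$, then $\cP_\lambda=P^*_\lambda(x;v)$. In particular, $\cP_\lambda=P_\lambda(x;q,t)$ when all four sequences vanish.
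\end{thm}

\begin{proof}
Here $\sR_N=1$, and $\sH_j=\sN(v_j)\sE\,\sN(v_{j+1})^{-1}$ by \eqref{key}. The operators $\sN$ commute with $\sI$ and fix $1$. All of them therefore cancel in \eqref{P}, except the leftmost. This leaves $f_\lambda=\sN(v)\widehat P_\lambda$, and Proposition \ref{prop:key} completes the proof.
\end{proof}

\section{Specialisation to spin Hall--Littlewood functions}
\label{se:hl}

Let $m_i(\lambda)$ be the multiplicity of $i$ in $(\lambda_1,\dots,\lambda_n)$, and consider
\begin{equation}
\label{sHL}
F_\lambda(x;t;\bu,\bv)=\frac{(1-t)^n}{\prod_{i\geq0}(t;t)_{m_i(\lambda)}}
\sum_{\sigma\in S_n}\sigma\left[\prod_{i<j}\frac{x_i-tx_j}{x_i-x_j}
\prod_{i=1}^n\prod_{j=1}^{\lambda_i}\frac{x_i-v_j}{1-u_jx_i}\right].
\end{equation}
For $u_j=s_j\xi_j$ and $v_j=s_{j-1}/\xi_{j-1}$ this is the fully inhomogeneous function of \cite[Theorem 4.14]{BP}, up to a constant and the factor $\prod_i(1-s_0\xi_0x_i)$. The case $v_1=0$ is its stable version. The $q=0$ family of \cite{GGW} is $\prod_i(1-ux_i)^{\lambda_1}F_\lambda$, with $v_1=0$, $v_2=v_3=\cdots=v$ and $u_1=u_2=\cdots=u$.

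\begin{thm}
\label{thm:hl}
If $q=0$ and $\ba=\bb=0$, then $\cP_\lambda=F_\lambda(x;t;\bu,\bv)$. If also $v_1=0$, the same is true of $\cP^\infty_\lambda(x_1,\dots,x_n)$.
\end{thm}

\begin{proof}
Define
\[
\Sym_N(h)=\frac{(1-t)^N}{(t;t)_N}\sum_{\sigma\in S_N}\sigma\Big[h\prod_{i<j}\frac{x_i-tx_j}{x_i-x_j}\Big].
\]
At $q=0$ we have $(t^N)_\mu/c_\mu=(t;t)_N/\prod_{i\geq0}(t;t)_{m_i(\mu)}$, so the definition of Hall--Littlewood polynomials reads $\widehat P_\mu=\Sym_N(x^\mu)$. Grouping permutations according to $\sigma(N)$ shows that the map
\[
f\mapsto\frac{1-t}{1-t^N}\sum_{k=1}^Nf(x_1,\dots,x_{k-1},x_{k+1},\dots,x_N)\prod_{i\neq k}\frac{x_i-tx_k}{x_i-x_k}
\]
sends $\Sym_{N-1}(h)$ to $\Sym_N(h)$, for every $h=h(x_1,\dots,x_{N-1})$. Taking $h=x^\mu$ identifies this map with $\sI$. (The collapse of the $q$-integral to $N$ terms is also noted in \cite{Ol2}.) Symmetric factors pass through $\Sym_N$, so \eqref{P} becomes
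\[
f_\lambda=\Sym_n\Big(\prod_{j=1}^{\lambda_1}\prod_{i=1}^{\lambda'_j}\frac{x_i-v_j}{1-u_jx_i}\Big),
\]
which proves the first claim.

If $v_1=0$, the image of $\sH_1$ lies in that of $\sE$, so $f_\lambda$ involves only those $\widehat P_\mu$ with $\ell(\mu)=\ell(\lambda)$. For these, $(t^n)_\mu=(t^n)_\lambda$ at $q=0$. Hence $\cP_\lambda^\infty(x_1,\dots,x_n)=\cP_\lambda$.
\end{proof}

\section{Specialisation to spin $q$-Whittaker polynomials}
\label{se:qw}

\subsection{The Borodin--Korotkikh family}

Throughout this section $t=0$. In the normalisation of \cite[Section 1.2]{Muc}, the symmetric polynomials of \cite{BK} are defined by $\FF_\varnothing=1$ for $n=0$, and
\begin{multline}
\label{sqW}
\FF_\lambda(x_1,\dots,x_n|\ba;\bb)=\sum_{\mu\prec\lambda,\ \mu_n=0}
\FF_\mu(x_1,\dots,x_{n-1}|a_2,a_3,\dots;\bb)
\\
\times x_n^{|\lambda|-|\mu|}\prod_{r=1}^n
\frac{(a_r/x_n;q)_{\lambda_r-\mu_r}\,(b_rx_n;q)_{\mu_r-\lambda_{r+1}}\,(q;q)_{\lambda_r-\lambda_{r+1}}}
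{(q;q)_{\lambda_r-\mu_r}\,(q;q)_{\mu_r-\lambda_{r+1}}\,(a_rb_r;q)_{\lambda_r-\lambda_{r+1}}}.
\end{multline}
They depend only on $a_1,\dots,a_n,b_1,\dots,b_n$, and equal $P_\lambda(x;q,0)$ at $\ba=\bb=0$. Write $A_n=a_1+\dots+a_n$ and $B_n=b_1+\dots+b_n$, as alphabets. We use two known results. The first is the stability relation \cite{BK}
\begin{equation}
\label{stab}
\FF_\lambda(x_1,\dots,x_{n-1},a_n|\ba;\bb)=\FF_\lambda(x_1,\dots,x_{n-1}|\ba;\bb),\qquad\lambda_n=0.
\end{equation}
The second is Korotkikh's identity \cite[Theorem B]{Kor}, in the form given in \cite[Section 2.2]{Muc}. For $m\leq n$,
\begin{equation}
\label{kor}
\sum_{\ell(\lambda)\leq m}\prod_{r=1}^m\frac{(a_rb_r;q)_{\lambda_r-\lambda_{r+1}}}{(q;q)_{\lambda_r-\lambda_{r+1}}}\,
\FF_\lambda(x_1,\dots,x_n|\ba;\bb)\,\FF_\lambda(y_1,\dots,y_m|\bb;\ba)
=\frac{\Pi(x;y)\,\Pi(A_n;B_m)}{\Pi(x;B_m)\,\Pi(y;A_n)},
\end{equation}
which we expand as a power series in $x,y,\ba,\bb$.

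\begin{lem}
\label{lem:qw}
Let $x=(x_1,\dots,x_n)$.
\begin{enumerate}
\item If $\lambda_n=0$, then $\Pi(x;B_{n-1})\FF_\lambda(x|\ba;\bb)$ lies in the image of $\sI$.
\item $\displaystyle\FF_{\lambda+1^n}(x|\ba;\bb)=\prod_{i=1}^n\frac{x_i-a_n}{1-a_nb_i}\;\FF_\lambda(x|a_1,\dots,a_{n-1},qa_n;\bb)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Fix $\nu$ with $\nu_n>0$, and let $\gamma_\lambda\in\mathbb{Q}(q)[[\ba,\bb]]$ be the coefficient of $P_\nu(x)$ in $\Pi(x;B_{n-1})\FF_\lambda(x|\ba;\bb)$. Take $m=n-1$ in \eqref{kor}, multiply by $\Pi(x;B_{n-1})$ and extract the coefficient of $P_\nu(x)$. The right hand side gives zero, because $Q_\nu(y_1,\dots,y_{n-1})=0$. If some $\gamma_\lambda$ with $\lambda_n=0$ were non-zero, the terms of lowest order in $(\ba,\bb)$ on the left would give a non-trivial linear relation among the $P_\lambda(y_1,\dots,y_{n-1})$. Hence all these $\gamma_\lambda$ vanish.

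(2) Iterate \eqref{sqW} to get a sum over Gelfand--Tsetlin patterns. The step involving $x_i$ contains $a_n$ only in its factor $r=i$, which equals $(a_n/x_i;q)_k/(a_nb_i;q)_k$, where $k$ is the last entry of the row of length $i$. Adding $1$ to every entry of the pattern increases $k$ by one, contributes one more power of $x_i$, and changes no other factor.
\end{proof}

\subsection{The $t=0$ case of \eqref{P}}

\begin{thm}
\label{thm:qw}
If $t=0$ and $\bu=\bv=0$, then
\[
\cP_\lambda=\frac{C_{\lambda,n}\;\FF_\lambda(x_1,\dots,x_n|\ba;\bb)}{\prod_{i,j=1}^n(b_jx_i;q)_\infty},
\qquad
C_{\lambda,n}=\prod_{r=1}^n(a_rb_r;q)_{\lambda_r-\lambda_{r+1}}\prod_{1\leq i<j\leq n}(a_jb_i;q)_\infty .
\]
\end{thm}

\begin{proof}
At $t=0$ we have $c_\nu=(t^N)_\nu=1$ and $[c]=c$. Hence $\sI P_\nu=P_\nu$, and by \eqref{S} the operator $\sN(c)=\sS(c)^{-1}$ evaluates $P_\nu$ on the alphabet $x_1+\dots+x_n-c$. It follows that $(\sN(c)\sI f)|_{x_n=c}=f$. By \eqref{SI}, $\sN(c)\sI$ and $\sI$ have the same image. Thus
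\begin{equation}
\label{recover}
h=\sN(c)\,\sI\,\big(h|_{x_n=c}\big)\qquad\text{for all $h$ in the image of $\sI$.}
\end{equation}

We use induction on $n$, the case $n=0$ being trivial. Let $k=\lambda_n$, $\mu=(\lambda_1-k,\dots,\lambda_{n-1}-k)$ and $c=q^ka_n$. Every $\sH_j$ equals $\sE$, so Definition \ref{def:P} and \eqref{key} give
\begin{equation}
\label{step}
\cP_\lambda=\sM(b_n)\sN(a_n)\sE^k\sI\,\cP_\mu
=\Pi(x;b_n)\prod_{i=1}^n\prod_{l=0}^{k-1}(x_i-q^la_n)\cdot\sN(c)\sI\,\cP_\mu,
\end{equation}
where $\cP_\mu$ has $n-1$ variables. Put $h=\Pi(x;B_{n-1})\FF_\mu(x_1,\dots,x_n|a_1,\dots,a_{n-1},c;\bb)$. By \eqref{stab} and the inductive hypothesis,
\[
\cP_\mu=C_{\mu,n-1}\prod_{i<n}(cb_i;q)_\infty\cdot h|_{x_n=c}.
\]
Lemma \ref{lem:qw}(1) and \eqref{recover} then show that $\sN(c)\sI\,\cP_\mu=C_{\mu,n-1}\prod_{i<n}(cb_i;q)_\infty\cdot h$. Substitute this in \eqref{step} and apply Lemma \ref{lem:qw}(2) $k$ times. The result is $\Pi(x;B_n)\FF_\lambda(x|\ba;\bb)$ multiplied by
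\[
C_{\mu,n-1}\prod_{i<n}(q^ka_nb_i;q)_\infty\prod_{i\leq n}(a_nb_i;q)_k=C_{\lambda,n}. \qedhere
\]
\end{proof}

\section{An obstruction to interlacing branching rules}
\label{se:nogo}

\subsection{Statement of the result}

Let $\Bbbk$ be a field of characteristic zero.

\begin{defn}
{\rm
An \emph{interlacing deformation} is a collection of symmetric polynomials $G_\lambda(x_1,\dots,x_n)$ over $\Bbbk(q,t)$, given for all $n\geq\ell(\lambda)$, such that $G_\lambda$ has top homogeneous component $P_\lambda(x;q,t)$ and
\begin{equation}
\label{branch}
G_\lambda(x_1,\dots,x_n,z)=\sum_{\mu\prec\lambda}T_{\lambda\mu}(z)\,G_\mu(x_1,\dots,x_n),
\end{equation}
with coefficients independent of $n$.
}
\end{defn}

No factorised or local form of $T_{\lambda\mu}$ is assumed. Both spin families have these properties on their own line of the $(q,t)$ plane. For \eqref{sHL} with $\bu=0$ and $v_1=0$, the vertex weights of \cite{Bor,BP} give
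\begin{equation}
\label{T-hl}
T_{\lambda\mu}(z)=\psi_{\lambda/\mu}(0,t)\,z^{|\lambda|-|\mu|}\prod_j\big(1-v_{j+1}t^{m_j(\lambda)}/z\big),
\end{equation}
where the product is over all $j\geq1$ such that $\lambda/\mu$ meets both column $j$ and column $j+1$. For \eqref{sqW} with $\bb=0$ and all $a_i=a$,
\begin{equation}
\label{T-qw}
T_{\lambda\mu}(z)=\psi_{\lambda/\mu}(q,0)\,z^{|\lambda|-|\mu|}\prod_r(a/z;q)_{\lambda_r-\mu_r}.
\end{equation}

\begin{thm}
\label{thm:nogo}
No interlacing deformation has either of the following properties.
\begin{enumerate}
\item[(a)] Its coefficients are regular at $q=0$, where it equals \eqref{sHL} with $\bu=0$, $v_j\in\Bbbk$, $v_1=0$ and $v_2v_3\neq0$.
\item[(b)] Its coefficients are regular at $t=0$, where it equals \eqref{sqW} with $\bb=0$ and $a_1=a_2=\cdots=a\in\Bbbk^\times$.
\end{enumerate}
\end{thm}

\begin{cor}
The polynomials $P_\lambda(x;q,t;0,v)$ of \cite{GGW} satisfy no rule of the form \eqref{branch}.
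\end{cor}

\begin{proof}
At $u=0$, the entries $L_{ij}$ of the $L$-matrix of \cite{GGW} are homogeneous in $(x,v)$, of degree $0$ if $i=0$ and of degree $1$ otherwise. By conservation of particles, exactly $\lambda_l'$ entries with $i\neq0$ occur in column $l$ of the matrix product. So $P_\lambda(x;q,t;0,v)$ is homogeneous of degree $|\lambda|$ in $(x,v)$. The two reductions proved in \cite{GGW} now show that its top component is $P_\lambda$ and that (a) holds with $\Bbbk=\mathbb{Q}(v)$.
\end{proof}

\subsection{Commutation relations on three columns}

Fix an interlacing deformation. The polynomials $z^kG_\mu(x)$ form a basis which is unitriangular, with respect to degree, against the basis $z^kP_\mu(x)$. Hence $T_{\lambda\mu}(z)$ is a polynomial with leading term $\psi_{\lambda/\mu}z^{|\lambda|-|\mu|}$, and it is regular at $q=0$ or $t=0$ whenever the deformation is. Symmetry of $G_\lambda$ in its last two variables gives $T(z)T(w)=T(w)T(z)$.

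Restrict to partitions with $\lambda_1\leq3$. Then $T(z)=T_0+zT_1+z^2T_2+z^3T_3$, the matrices $T_r$ commute, and $T_r$ removes at least $r$ boxes. We record a partition with $\lambda_1=3$ by the point $(i,j)=(m_1,m_2)$, and a horizontal strip by the set of columns that it meets. The product formula for $\psi_{\lambda/\mu}$ \cite[Section VI.6]{Mac} gives the following moves from $(i,j)$, each allowed when its target has non-negative coordinates:
\[
\begin{array}{c|c|c||c|c|c}
\text{strip}&\text{target}&\psi&\text{strip}&\text{target}&\psi\\ \hline
1&(i-1,j)&1&23&(i+1,j)&\alpha_{i+1}\beta_{i+j+1}\\
2&(i+1,j-1)&\alpha_{i+1}&13&(i-1,j+1)&\alpha_{j+1}\\
3&(i,j+1)&\alpha_{j+1}\beta_{i+j+1}&12&(i,j-1)&1
\end{array}
\]
The strip $123$ fixes $(i,j)$ and has $\psi=1$. Here $\alpha_0=0$ and, for $m\geq1$,
\[
\alpha_m=\frac{(1-t^m)(1-q^2t^{m-1})}{(1-qt^m)(1-qt^{m-1})},
\qquad
\beta_m=\frac{(1-qt^m)(1-q^3t^{m-1})}{(1-q^2t^m)(1-q^2t^{m-1})}.
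\]

The matrix $T_3$ removes a row of length $3$ with coefficient $1$. Commutation with $T_3$ shows that the entries of $T_1$ and $T_2$ are independent of $m_3\geq1$, and we take $m_3$ large from now on. Let $A(i,j)$ and $B(i,j)$ be the entries of $T_1$ and $T_2$, respectively, for the strip $123$. On a two-box strip the entry of $T_2$ is $\psi$, and we write the entry of $T_1$ as $\rho\psi$.

A pair of successive two-box moves contributes to $T_1T_2-T_2T_1$ the product of their weights $\psi$, times $\rho_{\rm first}-\rho_{\rm second}$. When the same strip is removed twice there is no other contribution, so $\rho$ is constant along the line of the move. We may therefore denote the values of $\rho$ at $(i,j)$ by
\[
h_j\ \text{ for the strip }23,\qquad k_i\ \text{ for the strip }12,\qquad d_{i+j}\ \text{ for the strip }13.
\]
Write $\Delta_1B(i,j)=B(i+1,j)-B(i,j)$ and $\Delta_2B(i,j)=B(i,j+1)-B(i,j)$.

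\begin{lem}
For all $i,j\geq0$, with $s=i+j$ and with terms containing $\alpha_0$ omitted,
\begin{align}
\label{e1}
\Delta_1B(i,j)&=\alpha_j(k_{i+1}-d_s)-\alpha_{j+1}(k_i-d_{s+1}),\\
\label{e2}
\Delta_2B(i,j)&=\alpha_i(h_{j+1}-d_s)-\alpha_{i+1}(h_j-d_{s+1}),\\
\label{e3}
B(i+1,j)-B(i,j+1)&=\beta_{s+1}(h_j-k_i)-\beta_{s+2}(h_{j+1}-k_{i+1}),\\
\label{e4}
(h_j-d_{s+1})\,\Delta_1B(i,j)&=(k_i-d_{s+1})\,\Delta_2B(i,j),\\
\label{e5}
(h_1-d_2)\,\Delta_1B(1,1)&=(k_2-d_2)\,\Delta_2B(2,0).
\end{align}
\end{lem}

\begin{proof}
Consider an entry of $T_1T_2-T_2T_1=0$ which removes two boxes from one column and one box from each of the others, leading from a point $p$ to a point $p'$. The one-box move combined with the strip $123$ contributes $\psi\,(B(p')-B(p))$. The remaining contributions come from two two-box moves, taken in either order. When the repeated column is $1$, $3$ or $2$, the pair $(p,p')$ is $((i+1,j),(i,j))$, $((i,j),(i,j+1))$ or $((i,j+1),(i+1,j))$, and the entry is respectively
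\begin{gather*}
-\Delta_1B(i,j)+\alpha_j(k_{i+1}-d_s)+\alpha_{j+1}(d_{s+1}-k_i),\\
\alpha_{j+1}\beta_{s+1}\big[\Delta_2B(i,j)+\alpha_i(d_s-h_{j+1})+\alpha_{i+1}(h_j-d_{s+1})\big],\\
\alpha_{i+1}\big[B(i+1,j)-B(i,j+1)+\beta_{s+1}(k_i-h_j)+\beta_{s+2}(h_{j+1}-k_{i+1})\big].
\end{gather*}
This proves \eqref{e1}--\eqref{e3}.

The entries which remove five boxes give $A(p')-A(p)=\rho\,(B(p')-B(p))$ for every two-box move $p\to p'$. Summing around the triangle $(i,j),(i+1,j),(i,j+1)$ gives \eqref{e4}. Summing around the triangle $(1,1),(2,1),(2,0)$ gives \eqref{e5}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:nogo}}

For $i\geq1$ put
\begin{equation}
\label{sigma}
\sigma_i=\Delta_2B(i,0)+\alpha_1(h_0-d_{i+1})=\alpha_i(h_1-d_i)-(\alpha_{i+1}-\alpha_1)(h_0-d_{i+1}),
\end{equation}
where the second equality is \eqref{e2}. By \eqref{e1} we have $\Delta_1B(i,0)=-\alpha_1(k_i-d_{i+1})$, so that \eqref{e4} at $j=0$ becomes
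\begin{equation}
\label{dich}
(k_i-d_{i+1})\,\sigma_i=0 .
\end{equation}
Below we repeatedly use the fact that a rational function is non-zero if its value at $q=0$, or at $t=0$, is non-zero. Note that at $t=0$ we have $\alpha_1=1+q$ and $\alpha_2=\alpha_3=1$.

\smallskip
\noindent{\bf Case (a).} At $q=0$, equation \eqref{T-hl} gives $k_i=-v_2t^i$, $h_j=-v_3t^j$ and $d_s=0$. Thus every difference $k_i-d_s$ and $h_j-d_s$ is non-zero, and \eqref{dich} forces $\sigma_1=\sigma_2=0$. In other words $\Delta_2B(i,0)=-\alpha_1(h_0-d_{i+1})$ for $i=1,2$, and so
\[
\Delta_1B(1,1)=\Delta_1B(1,0)+\Delta_2B(2,0)-\Delta_2B(1,0)=-\alpha_1(k_1-d_3).
\]
Comparing this with \eqref{e1} at $(1,1)$, and using $\sigma_2=0$, we find
\[
k_2-d_2=\frac{\alpha_2-\alpha_1}{\alpha_1}(k_1-d_3),
\qquad
h_1-d_2=\frac{\alpha_3-\alpha_1}{\alpha_2}(h_0-d_3).
\]
Substitute these values in \eqref{e5} and cancel $\alpha_1(h_0-d_3)(k_1-d_3)$. We obtain
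\[
\alpha_1(\alpha_3-\alpha_1)=\alpha_2(\alpha_2-\alpha_1).
\]
This is false, since at $t=0$ the two sides are $-q(1+q)$ and $-q$.

\smallskip
\noindent{\bf Case (b).} At $t=0$, equation \eqref{T-qw} gives $h_0=k_0=-a(1+q)$, while all the other $h_j,k_i,d_s$ equal $-2a$. Thus $h_0\neq d_3$. Also $\sigma_1,\sigma_2\neq0$, since by \eqref{sigma} both reduce to $aq(1-q)$. By \eqref{dich}, $k_1=d_2$ and $k_2=d_3$. Equations \eqref{e1}, \eqref{e2}, \eqref{e4} and the values at $t=0$ are symmetric under exchanging $(i,k)$ with $(j,h)$, so also $h_1=d_2$.

Now \eqref{e2} gives $\Delta_2B(2,0)=-\alpha_3(h_0-d_3)\neq0$, and \eqref{e5} forces $k_2=d_2$. We conclude that $k_1=k_2=h_1=d_2=d_3$. Then $\Delta_1B(1,1)=0$ by \eqref{e1}, and
\[
B(2,0)-B(1,1)=\Delta_1B(1,1)-\Delta_2B(2,0)=\alpha_3(h_0-d_3).
\]
On the other hand, \eqref{e3} at $(1,0)$ evaluates the same difference as $\beta_2(h_0-d_3)$. Hence $\alpha_3=\beta_2$. This is false, since at $q=0$ the two sides are $1-t^3$ and $1$. \qed

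\section{Proof of Proposition \ref{prop:key}}
\label{se:proof}

By the results of Knop and Sahi quoted in Section \ref{se:ops}, $P_\lambda^*(x;v)$ is the only symmetric polynomial which has top component $P_\lambda$ and vanishes at $v\bar\mu$ for all $|\mu|<|\lambda|$. By \eqref{S}, $\sN(v)P_\lambda$ has top component $P_\lambda$ and is homogeneous in $(x,v)$. It remains to check the vanishing at $v=1$.

Evaluation at $\bar\mu$ is given by $f(\bar\mu)=\langle f,K_\mu\rangle_N$, where
\[
K_\mu(y)=\sum_{\ell(\nu)\leq N}\frac{P_\nu(\bar\mu)}{(t^N)_\nu}Q_\nu(y).
\]
We use two formulae from \cite[Section VI.6]{Mac}:
\[
\frac{P_\nu(\bar\varnothing)}{(t^N)_\nu}=P_\nu([1]),
\qquad
\frac{P_\nu(\bar\mu)}{P_\nu(\bar\varnothing)}=\frac{P_\mu(\bar\nu)}{P_\mu(\bar\varnothing)}.
\]
The first says that $K_\varnothing=\sM([1])\cdot1$. To use the second, recall that Macdonald's operators
\[
D_r=t^{r(r-1)/2}\sum_{|J|=r}\ \prod_{i\in J,\,j\notin J}\frac{ty_i-y_j}{y_i-y_j}\prod_{i\in J}T_{q,y_i},
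\qquad T_{q,y_i}:y_i\mapsto qy_i,
\]
satisfy $D_rQ_\nu=e_r(\bar\nu)Q_\nu$. Write $P_\mu/P_\mu(\bar\varnothing)$ as a polynomial in $e_1,\dots,e_N$, and let $D_{(\mu)}$ be the same polynomial in $D_1,\dots,D_N$. Then $K_\mu=D_{(\mu)}K_\varnothing$, and therefore
\[
(\sN(1)P_\lambda)(\bar\mu)=\big\langle P_\lambda,\ \sM([1])^{-1}D_{(\mu)}\sM([1])\cdot1\big\rangle_N .
\]
Conjugation by $\sM([1])$ replaces $T_{q,y_i}$ by $(1-y_i)T_{q,y_i}$. The conjugate of $D_r$ maps a symmetric polynomial to an antisymmetric polynomial divided by the Vandermonde determinant. So it preserves $\Lambda_N$, and it raises degrees by at most $r$. The second argument of the pairing thus has degree at most $|\mu|$, and the pairing vanishes when $|\mu|<|\lambda|$. This proves that $\sN(v)P_\lambda=P_\lambda^*(x;v)$.

Finally, $\prod_i(x_i-v)\,P^*_\lambda(x;qv)$ has top component $P_{\lambda+1^N}$. Let $|\mu|<|\lambda|+N$. If $\mu_N=0$, the product vanishes at $v\bar\mu$ because $x_N=v$. Otherwise $\mu=\nu+1^N$ with $|\nu|<|\lambda|$, and it vanishes because $v\bar\mu=qv\bar\nu$. Hence it equals $P^*_{\lambda+1^N}(x;v)$, which is \eqref{key}. \qed

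\section{Conclusion}

We have obtained one family which contains the Macdonald, interpolation Macdonald, spin Hall--Littlewood and spin $q$-Whittaker functions, the last two with all of their inhomogeneities. It has an explicit dual family and a Cauchy identity with the usual Macdonald kernel. Theorem \ref{thm:nogo} shows that the loss of the interlacing rule \eqref{branch} is not special to this construction or to that of \cite{GGW}.

We do not claim that the specialisations determine $\cP_\lambda$. Two questions remain open. The first is whether a family with the same specialisations and an explicit Cauchy identity can be chosen rational in $x$ when $\bu\neq0$ and $\bb=0$. The second is whether an explicit such family can coincide with its own dual after an exchange of parameters, as happens in \eqref{kor}.

\end{document}
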